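\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Cyclic Cocycles on Twisted Convolution Algebras\\ from Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a gerbe over the translation groupoid of an arbitrary action of a discrete group on a manifold, E.~Angel constructed a morphism from a twisted complex of simplicial forms to the periodic cyclic complex of the twisted convolution algebra. His morphism is a JLO character followed by three algebraic maps. We obtain such a morphism from one integral over a simplex, averaged over the orderings of its vertices. The integrand contains no exponential, and the morphism property is Stokes' theorem. The map intertwines $b$ and $B$ separately with the two parts of the twisted differential. We then show that it is chain homotopic to Angel's.
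\end{abstract}

\section{Introduction}

Let a discrete group $\Gamma$ act on a manifold $M$. Noncommutative geometry replaces the quotient by the convolution algebra $C_c^\infty(M\rtimes\Gamma)$, and de Rham theory by the cyclic cohomology of this algebra. Connes \cite[III.2]{connes} showed how equivariant cohomology classes give rise to cyclic cocycles on it.

A gerbe $(L,\mu)$ on $M\rtimes\Gamma$ defines a twisted convolution algebra $C_c^\infty(M\rtimes\Gamma,L)$, and one expects its cocycles to come from cohomology twisted by the Dixmier-Douady class. Mathai and Stevenson \cite{ms} treated gerbes on manifolds, and Tu and Xu \cite{tx} treated proper \'etale groupoids. Both use versions of the character formula of Jaffe, Lesniewski and Osterwalder \cite{jlo,gor}, and both need a connection compatible with the product $\mu$. For a non-proper action there may be no such connection.

Angel \cite{thesis,angel} removed the properness assumption. From any connection on $L$ he built a simplicial $3$-form $\Theta$, and his main theorem gives a morphism
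\begin{equation}\label{eq:goal}
\bigl(\Omega_-^*(M_\bullet)[u],\ ud_{dR}+d_\Delta-\Theta_u\wedge\cdot\,\bigr)\longrightarrow
\bigl(\overline C^\bullet(C_c^\infty(M\rtimes\Gamma,L))[u^{-1},u],\ b+uB\bigr).
\end{equation}
His proof constructs a simplicial curvature $2$-form on a bundle of infinite rank, inserts it into a JLO character with values in group cochains, and then removes the group cochains by an iterated contracting homotopy. Benameur, Gorokhovsky and Leichtnam \cite{bgl} later constructed a related map for gerbes on holonomy groupoids.

We prove the theorem without these three steps. For sections $f_i$ of $L_{g_i}$ with $g_0\cdots g_n$ equal to the identity, our cochain is a finite average of integrals
\begin{equation}\label{eq:intro}
\int_{\Delta^n\times M}a_0\,(a_1+Da_1\,ds_1)\cdots(a_n+Da_n\,ds_n)\;\pi^*\omega .
\end{equation}
Here $a_i$ is a translate of $f_i$, the $s_i$ are the coordinates $1\ge s_1\ge\dots\ge s_n\ge0$ on $\Delta^n$, the affine map $\pi$ sends the $i$th vertex of $\Delta^n$ to $g_0\cdots g_i$, and $D$ is a barycentric combination of connections. The JLO construction integrates over two simplices, one belonging to the nerve and one to the Hochschild chain. The point of \eqref{eq:intro} is that one simplex can serve for both. When they are identified, the exponent in the JLO formula vanishes by antisymmetry, and no group cochains appear.

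Several ingredients are borrowed. The connection $D$ is the one Angel uses on endomorphisms. It is also Murray's partition of unity construction \cite{murray}, applied to barycentric coordinates in the manner of Dupont \cite{dupont}. The map $\Psi$ of Lemma \ref{lem:psi} is Angel's $\Psi_2$. That faces of a simplex produce $b$, and rotation of a circle produces $B$, is familiar from Chen's iterated integrals \cite{gjp} and from configuration space integrals \cite{cf}. Expressions like $a+Da\,ds$ occur in topological descent \cite{glx}. Our averaging is a version of the classical antisymmetrization of cochains. Everything we need is proved below.

Sections 2 and 3 fix notation. Section 4 expresses $\Theta$ through the curvature of $D$, and Section 5 proves the main theorem. Section 6, on which that proof does not depend, shows that our morphism is chain homotopic to Angel's, so that the two produce the same cyclic cohomology classes.

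\section{Preliminaries}

\subsection{Simplicial forms}

Throughout, $M$ is a manifold of dimension $m$, not necessarily compact or orientable, with a right action of a discrete group $\Gamma$ with identity $e$. A superscript $g$ denotes pullback along $x\mapsto xg$.

The simplex $\Delta^k$ has barycentric coordinates $t_0,\dots,t_k$ and is oriented by $dt_1\cdots dt_k$, so that $\partial\Delta^k=\sum_i(-1)^i\{t_i=0\}$. Products of spaces are oriented in the order written, and wedge signs are usually omitted. A form on $\Delta^k\times M$ has \emph{type} $(p,q)$ if it has degree $p$ along $M$ and degree $q$ along the simplex. The exterior derivative splits accordingly as $d=d_{dR}+d_\Delta$.

\begin{defn}
A \emph{compatible form} $\omega$ assigns to each tuple $w=(w_0,\dots,w_k)$ in $\Gamma$, $k\geq 0$, a form $\omega(w)$ on $\Delta^k\times M$, in such a way that
\[
\omega(w)|_{t_i=0}=\omega(w_0,\dots,\widehat{w_i},\dots,w_k),\qquad \omega(gw_0,\dots,gw_k)=\omega(w)^g .
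\]
\end{defn}

These are Dupont's forms on the nerve $M_\bullet$ of $M\rtimes\Gamma$, written homogeneously. The notation of \cite{thesis} is $\omega_{(k)}(g_1,\dots,g_k)=\omega(e,g_1,g_1g_2,\dots,g_1\cdots g_k)$. As there, nothing is assumed about degeneracies or permutations of vertices.

\subsection{Cyclic cohomology}

For an algebra $\A$ with unitization $\widetilde\A$, let $\overline C^n(\A)$ be the space of $(n+1)$-linear forms $c(a_0,\dots,a_n)$ on $\widetilde\A$ that vanish whenever $a_i=1$ for some $i\ge1$. Put
\begin{align*}
bc(a_0,\dots,a_n)&=\sum_{i=0}^{n-1}(-1)^ic(a_0,\dots,a_ia_{i+1},\dots,a_n)+(-1)^nc(a_na_0,a_1,\dots,a_{n-1}),\\
Bc(a_0,\dots,a_n)&=\sum_{i=0}^n(-1)^{ni}c(1,a_i,\dots,a_n,a_0,\dots,a_{i-1}).
\end{align*}
With $u$ a formal variable of degree $2$, the \emph{cyclic complex} is $(\overline C^\bullet(\A)[u],b+uB)$. It is a subcomplex of the \emph{periodic cyclic complex} $\overline C^\bullet(\A)[u^{-1},u]$.

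\section{Twisted cohomology}

\subsection{Gerbes on the translation groupoid}

\begin{defn}
A \emph{gerbe} $(L,\mu)$ on $M\rtimes\Gamma$ consists of complex line bundles $L_g$ on $M$, for $g\in\Gamma$, and an associative family of isomorphisms $\mu_{g,h}:L_g\otimes L_h^g\to L_{gh}$. A \emph{connection} $\nabla$ on $L$ is an arbitrary family of connections $\nabla_g$ on the $L_g$. We write $\theta_g$ for the curvature of $\nabla_g$, and
\[
\alpha(g,h)=\nabla_g\otimes\nabla_h^g-\mu_{g,h}^*\nabla_{gh}\in\Omega^1(M),
\]
where $\otimes$ between connections denotes the tensor product connection.
\end{defn}

For $v,v'\in\Gamma$ put $L_{vv'}=(L_{v^{-1}v'})^v$. Then $(L_{vv'})^g=L_{gv,gv'}$, and the translates of $\mu$ give an associative, equivariant multiplication
\[
L_{vv'}\otimes L_{v'v''}\xrightarrow{\ \sim\ }L_{vv''}.
\]
Each fibre of $L_{vv}$ is a one-dimensional algebra with nonzero product, hence is canonically $\C$. Multiplication by its unit is invertible and idempotent, hence is the identity. For $x\in L_{vv'}$ and $y\in L_{v'v}$ over the same point, $(xy)x=x(yx)$ gives
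\begin{equation}\label{eq:cyc}
xy=yx\quad\text{in }\C .
\end{equation}
In particular $L_{v'v}$ is the dual of $L_{vv'}$.

\subsection{Twisted simplicial complex}

\begin{defn}
Let $\Omega_-^*(M_\bullet)$ be the direct sum, over all types $(p,q)$, of the spaces of compatible forms with values in the orientation bundle of $M$. A form of type $(p,q)$ is given the degree $m-p+q$. For a closed compatible $3$-form $\Theta=\Theta^{2,1}+\Theta^{1,2}$, put $\Theta_u=u\Theta^{2,1}+\Theta^{1,2}$. The \emph{twisted simplicial complex} is $\Omega_-^*(M_\bullet)[u]$ with the differential
\[
d_\Theta=ud_{dR}+d_\Delta-\Theta_u=(d_\Delta-\Theta^{1,2})+u\,(d_{dR}-\Theta^{2,1}),
\]
where forms act by left multiplication. The two operators in parentheses have degrees $+1$ and $-1$ respectively.
\end{defn}

\section{Simplicial Dixmier-Douady form}

\subsection{The derivation $D$}

Fix a tuple $w=(w_0,\dots,w_k)$ and write $L_{ij}=L_{w_iw_j}$. For $i<j$, give $L_{ij}$ the connection $\nabla_{ij}=(\nabla_{w_i^{-1}w_j})^{w_i}$, and give $L_{ji}$ the dual connection $\nabla_{ji}$. Put $\nabla_{ii}=d$.

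\begin{defn}
On the pullback of $L_{ij}$ to $\Delta^k\times M$, use the isomorphisms $L_{ij}\cong L_{il}\otimes L_{lj}$ to define the connection
\[
D_{ij}=\sum_{l=0}^kt_l\,(\nabla_{il}\otimes\nabla_{lj}).
\]
Let $F_{ij}$ be its curvature, a closed scalar $2$-form. We usually write $D$ for $D_{ij}$.
\end{defn}

\begin{lem}\label{lem:leibniz}
For sections $a$ of $L_{ij}$ and $a'$ of $L_{jr}$ we have $D(aa')=(Da)a'+a\,Da'$. Consequently $F_{ij}+F_{jr}=F_{ir}$.
\end{lem}

\begin{proof}
For fixed $l$, multiplication is the map $L_{il}\otimes L_{lj}\otimes L_{jl}\otimes L_{lr}\to L_{il}\otimes L_{lr}$ that contracts the two middle factors. These carry dual connections, so the Leibniz rule holds for each $l$. Multiply by $t_l$ and sum. The last assertion holds because curvatures add under tensor products.
\end{proof}

The construction is $\Gamma$-equivariant. It is also compatible with faces: for $l\ne i,j$, the restriction of $D_{ij}$ to $t_l=0$ is the connection belonging to the tuple with $w_l$ deleted. Finally, if $a$ is a section pulled back from $M$, then $Da$ has type $(1,0)$.

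\subsection{The form $\Theta$}

Let $\theta_{ij}$ be the curvature of $\nabla_{ij}$, and put $\alpha_{ijl}=\nabla_{ij}\otimes\nabla_{jl}-\nabla_{il}$. For $w=(e,g_1,g_1g_2,\dots)$ and $0<i<j$, we have $\theta_{0j}=\theta_{g_1\cdots g_j}$ and $\alpha_{0ij}=\alpha(g_1\cdots g_i,\,g_{i+1}\cdots g_j)$.

\begin{prop}\label{prop:theta}
The form
\begin{equation}\label{eq:theta}
\Theta(w)=-\sum_{j=0}^kdt_j\,F_{ij}
\end{equation}
does not depend on $i$ and defines a closed compatible $3$-form. Explicitly,
\begin{equation}\label{eq:explicit}
\Theta(w)=-\sum_{j=1}^kdt_j\,\theta_{0j}+\sum_{1\le i<j\le k}\bigl(2\alpha_{0ij}\,dt_i\,dt_j-d\alpha_{0ij}\,(t_i\,dt_j-t_j\,dt_i)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Independence of $i$ follows from $F_{ij}=F_{i0}+F_{0j}$ and $\sum_j dt_j=0$. The form is visibly closed and equivariant. To check compatibility on the face $t_l=0$, choose $i\ne l$.

The form $\alpha_{ijl}$ is the connection form of $\nabla_{ij}\otimes\nabla_{jl}\otimes\nabla_{li}$ in the trivialization given by multiplication. Rotating the indices does not change it, by \eqref{eq:cyc}, and reversing them gives the dual connection. Hence it is alternating in its indices. Since $D_{0j}=\nabla_{0j}+\sum_it_i\alpha_{0ij}$, we have
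\begin{equation}\label{eq:F}
F_{0j}=\theta_{0j}+\sum_i(dt_i\,\alpha_{0ij}+t_i\,d\alpha_{0ij}).
\end{equation}
Substitution in \eqref{eq:theta} gives \eqref{eq:explicit}.
\end{proof}

Thus $\Theta=\Theta^{2,1}+\Theta^{1,2}$ is Angel's twisting form. Integrating $-\Theta$ over simplices gives the Dixmier-Douady cocycle $(-\alpha,\theta)$.

\begin{rmk}\label{rmk:signs}
We use the Koszul sign rule everywhere, in place of the degree-dependent signs attached to the differentials in \cite{thesis}. The expansion of $\Theta$ printed in \cite{thesis} has a plus sign before $d\alpha$. Since $\theta_{01}+\theta_{12}-\theta_{02}=d\alpha_{012}$, compatibility on the face $t_0=0$ of $\Delta^2$ forces the minus sign. The definition in the later version \cite{angel}, where $\alpha$ has the opposite sign, expands to \eqref{eq:explicit}.
\end{rmk}

\section{Cocycles on the twisted convolution algebra}

\subsection{Twisted convolution algebra}

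The \emph{twisted convolution algebra} is $\A=C_c^\infty(M\rtimes\Gamma,L)=\bigoplus_gC_c^\infty(M,L_g)$. The product of a section $f$ of $L_g$ and a section $f'$ of $L_h$ is $f*f'=\mu_{g,h}(f\otimes f'^{\,g})$. We write its cochains in homogeneous notation as well.

\begin{defn}
Let $S\subset\Gamma$. An \emph{$n$-loop} in $S$ consists of vertices $v_0,\dots,v_n\in S$, with $v_{-1}=v_n$, and a tuple $a=(a_0,\dots,a_n)$ with $a_i\in C_c^\infty(M,L_{v_{i-1}v_i})$. To account for the unitization, an entry with $v_{i-1}=v_i$ may instead be the symbol $1$, provided that not all entries are. In formulas this symbol is read as the unit section.

A \emph{loop cochain} of degree $n$ is a function on $n$-loops that is linear in each section and vanishes whenever $a_i=1$ for some $i\ge1$. The formulas for $b$ and $B$ apply to loop cochains without change.
\end{defn}

\begin{lem}\label{lem:psi}
Let $c$ be a $\Gamma$-invariant cochain on the loops in $\Gamma$. For $f_i\in C_c^\infty(M,L_{g_i})$, or $f_i=1$ and $g_i=e$, put
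\[
\Psi(c)(f_0,\dots,f_n)=c(f_0,f_1^{g_0},\dots,f_n^{g_0\cdots g_{n-1}})
\]
if $g_0\cdots g_n=e$ and not all $f_i$ are $1$, and put $\Psi(c)(f_0,\dots,f_n)=0$ otherwise. Then $\Psi(c)\in\overline C^n(\A)$, and $\Psi$ commutes with $b$ and $B$.
\end{lem}

\begin{proof}
The operators $b$ and $B$ are built from rotation, multiplication of neighbours, and insertion of $1$. None of these affects whether $g_0\cdots g_n=e$, or whether all entries are $1$. The tuples in the first case of the definition correspond bijectively to the $\Gamma$-orbits of loops, by $g_i=v_{i-1}^{-1}v_i$ and $f_i=a_i^{v_{i-1}^{-1}}$. This correspondence commutes with all three operations.
\end{proof}

\subsection{Integration morphism}

Let $S\subset\Gamma$ be finite, and let $\Delta^S$ be the simplex with vertex set $S$. Let $N=M$. For use in Section 6 only, we also allow $N$ to be the product of a simplex with $M$. Suppose that the pullbacks to $\Delta^S\times N$ of the bundles $L_{vv'}$, $v,v'\in S$, carry connections $D$ that satisfy the Leibniz rule, and let $F_{vv'}$ be their curvatures. In particular $D1=0$, so that $D=d$ on $L_{vv}$.

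On $\Delta^n$ we use barycentric coordinates $\sigma_0,\dots,\sigma_n$, with $\sigma_{-1}=\sigma_n$, and put
\[
s_i=\sigma_i+\dots+\sigma_n .
\]
Then $s_0=1$, and $s_1,\dots,s_n$ are positively oriented coordinates. An $n$-loop $a$ in $S$ determines the affine map
\[
\pi_a:\Delta^n\to\Delta^S,\qquad \pi_a(\sigma)=\sum_{i=0}^n\sigma_iv_i=v_0+\sum_{i=1}^ns_i(v_i-v_{i-1}),
\]
along which we pull back $D$ and $F$ without changing their names.

\begin{defn}
Put $[a_i]=a_i+Da_i\,ds_i$. This is an even form, and $[a_0]=a_0$. Define scalar forms on $\Delta^n\times N$ by
\[
J(a)=[a_0][a_1]\cdots[a_n],\qquad
K(a)=\sum_{i=0}^n[a_0]\cdots[a_{i-1}]\,Da_i\,[a_{i+1}]\cdots[a_n].
\]
Both have compact support. For a form $\eta$ on $\Delta^S\times N$ with values in the orientation bundle of $M$, put
\[
I(\eta)(a)=\int_{\Delta^n\times N}J(a)\,\pi_a^*\eta .
\]
\end{defn}

If $a_i=1$ with $i\ge1$, then $[a_i]=1$ and $\pi_a$ does not depend on $s_i$. The integrand then contains no $ds_i$, and the integral vanishes. So $I(\eta)$ is a loop cochain in each degree.

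\begin{lem}\label{lem:key}
For every $n$-loop $a$ in $S$,
\begin{align}
dJ(a)&=K(a)+\Bigl(\sum_{i=0}^nd\sigma_i\,F_{v_0v_i}\Bigr)J(a),\label{eq:dJ}\\
bI(\eta)(a)&=\int_{\partial\Delta^n\times N}J(a)\,\pi_a^*\eta,\label{eq:b}\\
BI(\eta)(a)&=-\int_{\Delta^n\times N}K(a)\,\pi_a^*\eta.\label{eq:B}
\end{align}
\end{lem}

\begin{proof}
Since $ds_i\,ds_i=0$, we have $D[a_i]=Da_i+ds_i\,F_{v_{i-1}v_i}[a_i]$. Additivity of the curvatures gives $\sum_ids_i\,F_{v_{i-1}v_i}=\sum_id\sigma_i\,F_{v_0v_i}$. Now \eqref{eq:dJ} is the Leibniz rule.

On the face $\sigma_i=0$ with $i<n$ we have $s_i=s_{i+1}$, so that
\[
[a_i][a_{i+1}]=a_ia_{i+1}+D(a_ia_{i+1})\,ds_i .
\]
On the face $\sigma_n=0$ we have $[a_n]=a_n$, and \eqref{eq:cyc} moves this factor to the front. In both cases the vertex $v_i$ drops out of $\pi_a$. The $i$th face therefore contributes the $i$th term of $b$, with its sign. This proves \eqref{eq:b}.

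The $i$th term of $B$ involves the loop $a'=(1,a_i,\dots,a_n,a_0,\dots,a_{i-1})$, whose first and last vertices are both $v_{i-1}$. Parametrize $\Delta^{n+1}$ by
\[
(r,\sigma)\longmapsto(r,\ \sigma_i,\ \sigma_{i+1},\ \dots,\ \sigma_{i-2},\ \sigma_{i-1}-r),\qquad\sigma\in\Delta^n,\quad0\le r\le\sigma_{i-1},
\]
with indices read cyclically. In these coordinates $\pi_{a'}=\pi_a(\sigma)$. The $s$-coordinate attached to the entry $a_j$ is $s_j-\rho$ up to an additive constant, where $\rho=s_i+r$. So the factor of $J(a')$ belonging to $a_j$ is $[a_j]+d\rho\,Da_j$. These factors are even, and \eqref{eq:cyc} restores their original order. As $d\rho\,d\rho=0$, we get
\[
J(a')=J(a)+d\rho\,K(a).
\]
Only the term $dr\,K(a)$ contains $dr$, so only this term contributes to the integral.

For $i=0$ the orientation form of $\Delta^{n+1}$ is
\[
(-dr)(ds_1-dr)\cdots(ds_n-dr)=-dr\,ds_1\cdots ds_n .
\]
For general $i$, the cyclic permutation of $\sigma_0,\dots,\sigma_n$ contributes a further sign $(-1)^{ni}$. Integrating over $r$ gives
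\[
(-1)^{ni}I(\eta)(a')=-\int_{\Delta^n\times N}\sigma_{i-1}\,K(a)\,\pi_a^*\eta .
\]
Since $\sum_i\sigma_{i-1}=1$, summing over $i$ proves \eqref{eq:B}.
\end{proof}

\subsection{Averaging}

An \emph{ordering} of $S$ is a tuple $w$ that lists each element of $S$ once. It identifies $\Delta^S$ with a standard simplex, so Section 4 provides connections $D$ on $\Delta^S\times M$. Let $I_w$ be the map $I$ formed with these connections.

\begin{defn}
For $\omega\in\Omega_-^*(M_\bullet)$ and a loop $a$ in $\Gamma$, choose a finite set $S$ containing the vertices of $a$, and put
\begin{equation}\label{eq:phi}
\phi(\omega)(a)=\frac1{|S|!}\sum_{\text{orderings $w$ of $S$}}I_w(\omega(w))(a).
\end{equation}
\end{defn}

This does not depend on $S$. Indeed, $\omega$ and $D$ are compatible with faces, so a summand depends only on the ordering that $w$ induces on the set of vertices of $a$. Each such ordering occurs equally often.

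Translation by $g$ carries the orderings of $S$ to those of $gS$. Since $\omega$ and $D$ are equivariant and integration of densities is invariant, $\phi(\omega)$ is $\Gamma$-invariant. We may therefore put $\Phi=\Psi\circ\phi$.

\begin{thm}[Main theorem]\label{thm:main}
Let $(L,\mu)$ be any gerbe on $M\rtimes\Gamma$, and let $\nabla$ be any connection on $L$. The map $\Phi$ sends $\Omega_-^n(M_\bullet)$ to $\overline C^n(\A)$ and satisfies
\begin{equation}\label{eq:mixed}
b\,\Phi=\Phi\,(d_\Delta-\Theta^{1,2}),\qquad B\,\Phi=\Phi\,(d_{dR}-\Theta^{2,1}).
\end{equation}
Its $u$-linear extension is therefore a morphism from the twisted simplicial complex to the cyclic complex of $C_c^\infty(M\rtimes\Gamma,L)$, and in particular a morphism \eqref{eq:goal} to the periodic cyclic complex.
\end{thm}

\begin{proof}
Each $Da_i\,ds_i$ has type $(1,1)$, so $J(a)$ is a sum of forms of types $(l,l)$. If $\omega$ has type $(p,q)$, its integral against $J(a)$ over $\Delta^n\times M$ vanishes unless $l+p=m$ and $l+q=n$ for some $l$. This forces $n=m-p+q$, so $\Phi$ preserves degrees.

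Fix a loop $a$ in $S$ and an ordering $w$ of $S$, and write $\omega$ and $\Theta$ for $\omega(w)$ and $\Theta(w)$. By \eqref{eq:theta} we have $\pi_a^*\Theta=-\sum_id\sigma_i\,F_{v_0v_i}$. Since $J(a)$ is even, \eqref{eq:dJ} gives
\[
d\bigl(J(a)\,\pi_a^*\omega\bigr)=K(a)\,\pi_a^*\omega+J(a)\,\pi_a^*(d\omega-\Theta\omega).
\]
Integrate over $\Delta^n\times M$. By Stokes' theorem, \eqref{eq:b} and \eqref{eq:B},
\[
bI_w(\omega)(a)=-BI_w(\omega)(a)+I_w(d\omega-\Theta\omega)(a).
\]
Every loop occurring in this identity lies in $S$. Averaging over $w$ and applying Lemma \ref{lem:psi}, we get $(b+B)\Phi=\Phi(d-\Theta)$. The components of degrees $+1$ and $-1$ are the identities \eqref{eq:mixed}.
\end{proof}

\begin{ex}
If $\Gamma$ is trivial, then $D=d$ and we recover the usual cochains
\[
\Phi(\omega)(f_0,\dots,f_n)=\frac{(-1)^{n(n+1)/2}}{n!}\int_Mf_0\,df_1\cdots df_n\;\omega(e).
\]
If $M$ is a point, then $\A$ is a twisted group algebra. Let $c$ be the antisymmetrization of the group cochain $w\mapsto\int_{\Delta^n}\omega(w)$. For $g_0\cdots g_n=e$ we get
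\[
\Phi(\omega)(f_0,\dots,f_n)=(f_0*\cdots*f_n)\;c(g_0,\,g_0g_1,\,\dots,\,g_0\cdots g_n).
\]
\end{ex}

\section{Comparison with the JLO morphism}

Angel's morphism is a composite $\Psi_2\Psi_1\Psi_0\tau_\nabla$, in which $\Psi_0$ passes to homogeneous group cochains and $\Psi_2=\Psi$. We write the remaining maps in our notation, with the sign conventions of Remark \ref{rmk:signs}, and compare the composite with $\Phi$. We do not assume that these maps are morphisms.

\subsection{Algebraic morphisms}

Angel uses the bundle $\E=\bigoplus_vL_v$ and its algebra of finite matrices $\bigoplus_{v,v'}C_c^\infty(M,L_{vv'})$. A loop cochain, extended by zero, is a cochain on this algebra. Let $\La^n$ be the space of loop cochains of degree $n$ in $\Gamma$, and put
\[
T^k=\bigoplus_n\mathrm{Map}_\Gamma(\Gamma^{k+1},\La^n)[u],\qquad T=\bigoplus_{k\ge0}T^k .
\]
The differential on $T$ is $\delta+\beta$. Here $\delta$ is the alternating sum of the omissions of a group argument, and $\beta=(-1)^k(b+uB)$ on $T^k$. The invariant loop cochains form the subcomplex $Z=T^0\cap\ker\delta$.

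Let $h=0$ on $T^0$. For $c\in T^k$ with $k\ge1$, and a loop $a$ with last vertex $v_n$, let
\[
(hc)(w_0,\dots,w_{k-1})(a)=(-1)^kc(w_0,\dots,w_{k-1},v_n)(a).
\]
Then $\delta h+h\delta=1$ on $T^k$ for $k\ge1$. Angel's map $\Psi_1$ is the collating formula of Bott and Tu \cite{bt}. On $T^k$ it is
\[
\Psi_1=(-\beta h)^k-h(-\beta h)^{k-1}\beta-h(-\beta h)^k\delta ,
\]
where the middle term is absent for $k=0$.

\begin{lem}\label{lem:retract}
The map $\Psi_1$ is a morphism $T\to Z$ that restricts to the identity on $Z$.
\end{lem}

\begin{proof}
Since $h$ lowers $k$, we can form $Q=h(1+\beta h)^{-1}=(1+h\beta)^{-1}h$. The map
\[
R=1-(\delta+\beta)Q-Q(\delta+\beta)
\]
is a morphism. It is the identity on $Z$, and its component in $T^0$ is $\Psi_1$. From $\beta^2=0$ and $\beta\delta=-\delta\beta$ we obtain
\[
(1+h\beta)R(1+\beta h)=1-\delta h-h\delta .
\]
The right side takes values in $Z$, on which $1+h\beta$ is the identity. So $R$ takes values in $Z$, and $R=\Psi_1$.
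\end{proof}

\subsection{JLO morphism}

For any tuple as in Section 4, put $\vartheta_i=\sum_jt_jF_{ji}$. Lemma \ref{lem:leibniz} and \eqref{eq:theta} give
\begin{equation}\label{eq:vartheta}
d\vartheta_i=\Theta,\qquad\vartheta_j-\vartheta_i=F_{ij},\qquad\sum_it_i\vartheta_i=0 .
\end{equation}

Let $w\in\Gamma^{k+1}$, let $z$ be an ordering of a finite set $S$, and apply this to the concatenated tuple $(w,z)$. An index $v\in S$ will refer to the position of $v$ in $z$. On the face spanned by $w$, with $w_0=e$, the definition of $D$ and \eqref{eq:F} give
\[
D_{0v}=\sum_{l\le k}t_l\,(\nabla_{0l}\otimes\nabla_{lv}),\qquad
\vartheta_v=F_{0v}-\sum_{j\le k}t_j\theta_{0j}+\sum_{i<j\le k}(t_i\,dt_j-t_j\,dt_i)\,\alpha_{0ij}.
\]
These do not depend on $z$. They are the entries at $v$ of Angel's connection $\nabla^k$ on $\E$ and of his simplicial $2$-form, both of which are diagonal. The connection that $\nabla^k$ induces on matrices is $D$, by Lemma \ref{lem:leibniz}. The trace in his JLO formula is thus supported on loops, and $\tau=\Psi_0\tau_\nabla$ has the components
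\begin{equation}\label{eq:jlo}
\tau_k(\omega)(w)(a)=\int_{\Delta^k\times\Delta^n\times M}a_0\,(Da_1\,ds_1)\cdots(Da_n\,ds_n)\;E\;\omega(w),
\end{equation}
where
\[
E=\exp\Bigl(-\sum_{i=0}^n\sigma_i\,(u\vartheta_{v_i}^{2,0}+\vartheta_{v_i}^{1,1})\Bigr).
\]

\begin{thm}
The composite $\Psi_2\Psi_1\Psi_0\tau_\nabla$ is a morphism \eqref{eq:goal}, and it is chain homotopic to $\Phi$.
\end{thm}

\begin{proof}
Let $k\ge-1$, where $w$ is empty if $k=-1$. Map $\Delta^S\times\Delta^{k+1}$ to the simplex of $(w,z)$ by
\[
\kappa(y,t)=(t_0,\dots,t_k,\,t_{k+1}y).
\]
Pull back $D$, $\vartheta$, $\Theta$ and $\omega(w,z)$ along $\kappa$, and then along $\pi_a$. Let $H_k(\omega)(w)(a)$ be the average, over the orderings $z$ of $S$, of
\[
\int_{\Delta^{k+1}\times\Delta^n\times M}J(a)\,E\,\omega(w,z).
\]
As with \eqref{eq:phi}, this is equivariant and independent of $S$. The last identity in \eqref{eq:vartheta} gives $E=1$ for $k=-1$, so $H_{-1}=\phi$.

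The coefficient of $u^j$ in $J(a)E$ is a sum of forms of types $(l+2j,l)$. It contributes to $H_k$ only if $k+1+n+2j=\deg\omega$. Hence $H=\sum_{k\ge0}(-1)^kH_k$ is a finite sum on each $\omega$, and defines a $u$-linear map of degree $-1$ into $T$. Likewise $\tau$ has degree $0$. By homogeneity we may put $u=1$ in what follows.

By \eqref{eq:vartheta}, $dE=-\bigl(\Theta+\sum_id\sigma_i\,F_{v_0v_i}\bigr)E$. Together with \eqref{eq:dJ} this gives
\[
d\bigl(J(a)E\,\omega\bigr)=K(a)E\,\omega+J(a)E\,(d\omega-\Theta\omega).
\]
Integrate over $\Delta^{k+1}\times\Delta^n\times M$, for $k\ge0$. Lemma \ref{lem:key} applies with $N=\Delta^{k+1}\times M$ and $\eta=\exp(-\sum_vy_v\vartheta_v)\,\kappa^*\omega(w,z)$. Interchanging the two simplices multiplies a cochain of degree $n$ by $(-1)^{n(k+1)}$. After averaging, the right side therefore gives $(-1)^kBH_k(\omega)+H_k(d_\Theta\omega)$.

On the left side, $\partial\Delta^n$ contributes $(-1)^{k+1}bH_k(\omega)$. The faces $t_0=0,\dots,t_k=0$ contribute $\delta H_{k-1}(\omega)$, which for $k=0$ means $\phi(\omega)\in Z$. On the face $t_{k+1}=0$ the map $\kappa$ is independent of $y$, so only the top term of $J(a)$ survives. This face contributes $(-1)^{k+1}\tau_k(\omega)$. Thus
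\[
H_kd_\Theta+\beta H_k-\delta H_{k-1}=(-1)^{k+1}\tau_k .
\]
Multiplying by $(-1)^k$ and summing over $k\ge0$, we obtain
\[
\phi-\tau=Hd_\Theta+(\delta+\beta)H .
\]
The proof of Theorem \ref{thm:main} shows that $\phi$ is a morphism, so $\tau$ is one too. Finally, apply the morphism $\Psi\Psi_1$, and note that $\Psi\Psi_1\phi=\Phi$ by Lemma \ref{lem:retract}.
\end{proof}

\end{document}
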